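\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\fro}[1]{\|#1\|_F}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sketch}{Sketch}
\DeclareMathOperator{\Round}{Round}

\title{A Simple $\tO(m/\eps^{3})$-Cost Scaling Algorithm\\
for Diagonally Constrained Semidefinite Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lee and Padmanabhan that a semidefinite
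program with diagonal constraints, whose cost matrix has $m$ non-zero entries,
can be solved to accuracy $\eps$ in time $\tO(m/\eps^{3.5})$. The proof gives
the better bound $\tO(m/\eps^{3})$, with the same error guarantee and the same
form of output. The algorithm repeatedly rescales the cost matrix by a diagonal
matrix so as to decrease a Schatten norm. Its analysis consists of two lemmas,
which show that one squared Hellinger distance bounds both the progress of a
step from below and the duality gap from above. Apart from a Gaussian tail
bound, the only outside tool is the classical Lieb--Thirring trace inequality.
\end{abstract}

\section{Introduction}

Given $C\in\R^{n\times n}$ with $m\ge n$ non-zero entries, we study the
semidefinite program (SDP)
\begin{equation}\label{prob}
\max\ C\bullet X\quad\text{subject to}\quad X\succeq0,\quad
X_{ii}\le1\ \text{ for all } i\in[n],
\end{equation}
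where $C\bullet X=\Tr(CX)$. Let $X^*$ be an optimal solution. The goal is a
feasible matrix whose value is within $\eps\sum_{i,j}|C_{ij}|$ of
$C\bullet X^*$, found in time nearly linear in $m$.

The cost of known algorithms of this kind is a product of three factors: the
number of iterations, the number of random vectors used in an iteration to
estimate the diagonal of a matrix exponential, and the cost of applying the
exponential to one vector. For the method of Arora and Kale \cite{AK} the
product is $\tO(m/\eps^5)$, or $\tO(m/\eps^{4.5})$ with Chebyshev
approximation; see the account in \cite{LP}. Lee and Padmanabhan \cite{LP}
reached $\tO(m/\eps^{3.5})$ by tracking the diagonal from one iteration to the
next with a variance-reduced estimator. Their proof needs moment bounds for a
randomized Taylor expansion of the inverse square root, an inexact mirror
descent theorem, a strong convexity estimate on an enlarged domain, and an
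induction that keeps the iterates inside that domain.

\paragraph{Our contribution.}
We prove their theorem, with exponent $3$ in place of $3.5$
(Theorem~\ref{thm-main}), using none of these ingredients and no Chebyshev
approximation. The starting point is that \emph{near optimality, the loss from
rescaling a matrix to have the right diagonal is quadratic in the error of that
diagonal}. Estimates of accuracy $\sqrt\eps$ are then good enough to drive the
iteration, and there is no need to reduce their variance.

We maintain a probability vector $y$. It determines a diagonal rescaling of
the (shifted) cost matrix, whose Schatten $p$-norm $\mu$ is an upper bound on
the optimum $\omega$; here $p=\tO(1/\eps)$. The normalized diagonal of the
$p$-th power of this matrix is a second probability vector $x$, and a step
moves $y$ towards $x$. With $h=\|\sqrt x-\sqrt y\|_2$, we show that
\[
\text{a step lowers $\ln\mu$ by at least }\frac{h^2-\Ord(\eps)}{p},
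\qquad\text{and}\qquad
\frac{\mu-\omega}{\mu}=\Ord(h^2+\eps).
\]
So the gap $\mu-\omega$ shrinks by a factor $1-\Omega(1/p)$ per step until
$h^2=\Ord(\eps)$. The second bound is proved by exhibiting a rescaled matrix
exponential of nearly optimal value, and this is the matrix we return.

\paragraph{Applications.}
The best known instance of \eqref{prob} is the Goemans--Williamson relaxation
of Max-Cut \cite{GW}, in which $C$ is a graph Laplacian. Our output has the
same form as that of \cite{LP}, so it can be substituted for theirs in this
and the other applications they list.

\subsection{Related work}

We know of no earlier proof of the bound of \cite{LP} other than the original.
To our knowledge the quadratic rounding bound, the linear convergence it
yields, and the resulting run time are new. The other ingredients have the
following precedents.

\paragraph{Matrix scaling.}
The closest algorithm is Lindsey's noncommutative matrix scaling
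\cite{Lindsey}. It adds the logarithm of a sketched diagonal to the dual
variable of the entropically regularized SDP, and its noiseless version is
monotone by the Golden--Thompson inequality. Our step is a Schatten-norm
analogue of his. No rate is proved in \cite{Lindsey}; Cai and Lindsey \cite{CL}
analyze a modified method that takes $\tO(\eps^{-3})$ iterations of
$\tO(\eps^{-2})$ samples each. Measuring progress by a divergence between
actual and target marginals, and then rounding, follows the analysis of
Sinkhorn's algorithm in \cite{AWR}.

\paragraph{Multiplicative updates.}
Klein and Lu \cite{KL} already work with the top of the spectrum of a
diagonally rescaled Laplacian. Jambulapati, Li and Tian \cite{JLT} analyze a
Schatten-norm potential for packing SDPs with the Lieb--Thirring inequality.
Fixed-point iterations of the same shape as ours, with a matrix square root in
place of a high power, appear in work on the matrix mechanism
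\cite{Denisov,Rush}.

\paragraph{Sketching.}
Estimating the diagonal of a truncated matrix exponential by random projection
\cite{JL} is taken from \cite{AK}. The row sums $\sum_j|C_{ij}|$, which we use
as a shift, are used in \cite{LP} as a scaling.

\subsection{Preliminaries}

\paragraph{Notation.}
Products, quotients and functions of vectors are entrywise. We write
$a\approx_\delta b$ if $e^{-\delta}b\le a\le e^{\delta}b$ entrywise. For
$M\succeq0$, the Schatten norm is $\|M\|_p=(\Tr M^p)^{1/p}$, and $\fro{\cdot}$
is the Frobenius norm. The symbol $\tO$ hides powers of $\log(n/\eps)$. Real
arithmetic, elementary functions and Gaussian samples have unit cost.

To accommodate slack variables we use $2n\times2n$ matrices, in which index $i$
is paired with index $n+i$. For such a matrix $Q$ and for $v\in\R^n$, define
\[
d(Q)=(Q_{ii}+Q_{n+i,n+i})_{i\in[n]}\in\R^n,\qquad D_v=\diag(v)\oplus\diag(v),
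\]
so that $D_v\bullet Q=\langle v,d(Q)\rangle$. For symmetric $F$, let
$\Sketch(F,\delta)=\frac1k\sum_{j=1}^k d\big((F\zeta_j)(F\zeta_j)^\top\big)$.
Here $\zeta_1,\dots,\zeta_k\in\R^{2n}$ are fresh independent standard Gaussian
vectors, $k=\lceil K\delta^{-2}\ln(n/\eps)\rceil$, and $K$ is a large constant.

We use three standard facts. The last two are verified in
Appendix~\ref{app}.

\begin{fact}[Lieb--Thirring \cite{LT,Araki}]\label{fact-lt}
If $A,G\succeq0$ and $p$ is a positive integer, then
$\Tr(GAG)^p\le\Tr(G^{2p}A^p)$.
\end{fact}

\begin{fact}\label{fact-jl}
If $0<\delta\le1$, then $\Sketch(F,\delta)\approx_\delta d(F^2)$ with
probability at least $1-4n(\eps/n)^{K/6}$.
\end{fact}

\begin{fact}\label{fact-taylor}
For a positive integer $p$, the polynomial $P(t)=\sum_{0\le j<6p}t^j/j!$
satisfies $(1-1/p)e^t\le P(t)\le e^t$ on $[0,p]$.
\end{fact}

\paragraph{Setup.}
Divide $C$ by $\sum_{i,j}|C_{ij}|$ and replace it by its symmetric part. Now
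$\sum_{i,j}|C_{ij}|\le1$, there are at most $2m$ non-zero entries, and additive
error $\eps$ suffices. Every feasible $X$ has $|X_{ij}|\le1$, and $X=0$ is
feasible, so $0\le C\bullet X^*\le1$. Define
\[
\rho_i=\sum_j|C_{ij}|+\frac1n\Big(2-\sum_{j,l}|C_{jl}|\Big),
\qquad B=(C+\diag\rho)\oplus\diag\rho .
\]
Then $\sum_i\rho_i=2$ and $\Tr B\le5$, and $B\succ0$ by strict diagonal
dominance.

Call a $2n\times2n$ matrix $Z$ \emph{admissible} if $Z\succeq0$ and
$d(Z)=\ones$. The upper left $n\times n$ block $X$ of an admissible $Z$ is
feasible for \eqref{prob}, and
\begin{equation}\label{shift}
B\bullet Z=C\bullet X+2 .
\end{equation}
Every feasible $X$ arises in this way, from
$Z=X\oplus\diag((1-X_{ii})_i)$. Hence the maximum of $B\bullet Z$ over
admissible $Z$ is $\omega=C\bullet X^*+2\in[2,3]$. Any $Q\succ0$ can be
rescaled to the admissible matrix
\[
\Round(Q)=D_{d(Q)}^{-1/2}\,Q\,D_{d(Q)}^{-1/2},
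\]
which does not change when $Q$ is multiplied by a positive scalar.

Let $p$ be as in Table~\ref{tab-params}. To a positive probability vector
$y\in\R^n$ we attach
\begin{equation}\label{defs}
M=D_y^{-1/2}BD_y^{-1/2},\quad \mu=\|M\|_p,\quad A=M/\mu,\quad x=d(A^p),\quad
h=\|\sqrt x-\sqrt y\|_2,
\end{equation}
writing $M(y)$ and $\mu(y)$ when $y$ needs to be shown. Since $A\succ0$ and
$\Tr A^p=1$, we have $A\preceq I$, and $x$ is a positive probability vector. In
particular $h^2=2-2\sum_i\sqrt{x_iy_i}\le2$. If $Z$ is admissible, then
$D_y^{1/2}ZD_y^{1/2}\succeq0$ has trace one, so
$B\bullet Z=M\bullet D_y^{1/2}ZD_y^{1/2}\le\mu$. Thus
\begin{equation}\label{weak}
\omega\le\mu(y)\quad\text{for every }y.
\end{equation}

\section{Our approach}

Algorithm~\ref{alg} runs with the parameters in Table~\ref{tab-params} and the
polynomial $P$ of Fact~\ref{fact-taylor}.

\begin{algorithm}[ht]
\caption{Diagonal scaling}\label{alg}
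\begin{algorithmic}[1]
\State $y\gets\ones/n$
\For{at most $T$ iterations}
  \State $z\gets\Sketch(M(y)^{p/2},\gamma/2)$, \quad
         $\widehat x\gets z/\|z\|_1$
  \State \textbf{if} $\|\sqrt{\widehat x}-\sqrt y\|_2\le5\gamma$
         \textbf{then} exit the loop
  \State $y\gets y^{1-\alpha}\widehat x^{\alpha}\big/
         \|y^{1-\alpha}\widehat x^{\alpha}\|_1$
\EndFor
\State $H\gets p\,M(y)/\|z\|_1^{1/p}$, \quad
       $\widehat v\gets e^{\eps/4}\Sketch(P(H/2),\eps/8)$
\State \Return the upper left $n\times n$ block $Y$ of $H$, and
       $S=\diag(\widehat v)^{-1/2}$
\end{algorithmic}
\end{algorithm}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Parameter}&\textbf{Value}&\textbf{Used in}\\
\midrule
Sketch accuracy $\gamma$&$\sqrt\eps/25$&Lemmas~\ref{lem-step} and~\ref{lem-round}\\
Spectral cutoff $\ell$&$4\ln(2n/\gamma)$&Lemma~\ref{lem-round}\\
Schatten exponent $p$&$2\lceil\ell^2/\gamma^2\rceil$&Lemma~\ref{lem-round}\\
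Step size $\alpha$&$1/(p+1)$&Lemma~\ref{lem-step}\\
Iteration limit $T$&$1+\lceil16p\ln(np/\gamma^2)\rceil$&Theorem~\ref{thm-main}\\
\bottomrule
\end{tabular}
\caption{Parameters of Algorithm~\ref{alg}. Both $p$ and $T$ are $\tO(1/\eps)$.}
\label{tab-params}
\end{table}

\begin{theorem}[Main Result]\label{thm-main}
Let $C\in\R^{n\times n}$ have $m\ge n$ non-zero entries, and let
$0<\eps\le\frac12$. In time $\Ord(m\eps^{-3}\log^6(n/\eps))$,
Algorithm~\ref{alg} returns a symmetric matrix $Y$ with $\Ord(m)$ non-zero
entries and a diagonal matrix $S$. With high probability,
$\widetilde X=S\exp(Y)S$ satisfies
\[
\widetilde X\succeq0,\qquad \widetilde X_{ii}\le1\ \text{ for all }i\in[n],\qquad
C\bullet\widetilde X\ge C\bullet X^*-\eps\sum_{i,j}|C_{ij}|.
\]
The failure probability is at most $(\eps/n)^c$ for any prescribed constant
$c$, if the constant $K$ is large enough.
\end{theorem}

We first deduce the theorem from Lemma~\ref{lem-step} (progress) and
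Lemma~\ref{lem-round} (rounding). The two lemmas are stated and proved in
Sections~\ref{sec-step} and~\ref{sec-round}.

\begin{proof}
There are at most $T+1$ sketches, each with fresh randomness. By
Fact~\ref{fact-jl} and a union bound, all of them meet their accuracy except
with probability $(\eps/n)^c$. Assume that they do. Then in every iteration
$z\approx_{\gamma/2}\mu^px$, and so
\begin{equation}\label{sketch}
\|z\|_1\approx_{\gamma/2}\mu^p,\qquad \widehat x\approx_\gamma x,\qquad
\|\sqrt{\widehat x}-\sqrt x\|_2\le e^{\gamma/2}-1\le\gamma .
\end{equation}
Consequently $h\le6\gamma$ when the exit test passes, and $h>4\gamma$ when it
fails.

\begin{enumerate}
\item \emph{The exit test passes within $T$ iterations.}
Suppose it fails at $y$, and let $\mu'$ be the next value of $\mu$. Since
$h>4\gamma$ and $h^2\le2$, Lemmas~\ref{lem-step} and~\ref{lem-round} give,
respectively,
\[
\mu-\mu'\ge\mu\big(1-e^{-h^2/(2p)}\big)\ge\frac{h^2\mu}{4p}
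\qquad\text{and}\qquad \mu-\omega\le4h^2\mu .
\]
Combining these, and using $\mu,\mu'\ge\omega\ge2$ from \eqref{weak}, we get
\[
\mu'-\omega\le\Big(1-\frac1{16p}\Big)(\mu-\omega)
\qquad\text{and}\qquad
\mu-\omega\ge\mu-\mu'\ge\frac{8\gamma^2}{p}.
\]
Initially $\mu\le\Tr M=n\Tr B\le5n$. If the test failed $T$ times, the gap in
iteration $T$ would be at most $5ne^{-(T-1)/(16p)}\le5\gamma^2/p$ and also at
least $8\gamma^2/p$, which is impossible.

\item \emph{The exactly rescaled exponential is nearly optimal.}
On exit, $h\le6\gamma$. By \eqref{sketch}, $H=\theta A$ with
$\theta\approx_{\gamma/(2p)}p$, so $|\theta-p|\le1$. Lemma~\ref{lem-round} and
\eqref{weak} show that $Z=\Round(e^H)$ satisfies
\[
B\bullet Z\ge(1-100\gamma^2)\,\omega\ge\omega-300\gamma^2\ge\omega-\eps/2 .
\]
Put $v=d(e^H)$. As $H$ is block diagonal, the upper left block of $Z$ is
$X=\diag(v)^{-1/2}e^Y\diag(v)^{-1/2}$. This matrix is feasible, and
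$C\bullet X\ge C\bullet X^*-\eps/2$ by \eqref{shift}.

\item \emph{Estimating the rescaling loses little.}
The spectrum of $H/2$ lies in $[0,p]$, so Fact~\ref{fact-taylor} and
$p\ge625/\eps$ give $e^{-\eps/8}e^H\preceq P(H/2)^2\preceq e^H$. The last
sketch is therefore $\approx_{\eps/4}v$, and $v\le\widehat v\le e^{\eps/2}v$.
It follows that
\[
\widetilde X_{ij}=X_{ij}\sqrt{\frac{v_iv_j}{\widehat v_i\widehat v_j}},
\qquad\text{where the square root lies in }[e^{-\eps/2},1].
\]
Hence $\widetilde X_{ii}\le1$ and $|\widetilde X_{ij}-X_{ij}|\le\eps/2$, which
gives $C\bullet\widetilde X\ge C\bullet X^*-\eps$. Clearly
$\widetilde X\succeq0$.

\item \emph{Cost.}
The matrices $M(y)$, $H$ and $Y$ are symmetric with $\Ord(m)$ non-zero entries.
Applying $M(y)^{p/2}$ or $P(H/2)$ to a vector thus takes time $\Ord(pm)$. The
loop does this for $\Ord(T\gamma^{-2}\log(n/\eps))$ vectors, and the last sketch
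for $\Ord(\eps^{-2}\log(n/\eps))$ vectors. Substituting
$p=\Ord(\eps^{-1}\log^2(n/\eps))$ and $T=\Ord(p\log(n/\eps))$ gives the stated
time.\qedhere
\end{enumerate}
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
&\textbf{\cite{AK}}&\textbf{\cite{LP}}&\textbf{Algorithm~\ref{alg}}\\
\midrule
Iterations&$\eps^{-2}$&$\eps^{-3}$&$\eps^{-1}$\\
Vectors per iteration (amortized)&$\eps^{-2}$&$1$&$\eps^{-1}$\\
Cost per vector&$m\eps^{-1}$&$m\eps^{-1/2}$&$m\eps^{-1}$\\
\textbf{Total}&$m\eps^{-5}$&$m\eps^{-3.5}$&$m\eps^{-3}$\\
\bottomrule
\end{tabular}
\caption{Costs of the three algorithms, up to logarithmic factors.}
\end{table}

\subsection{The scaling step}\label{sec-step}

The potential $\mu$ does not see the overall scale of the update. For this
reason the sketching error cancels to first order, and only $\gamma^2$ appears
below.

\begin{lemma}[Progress]\label{lem-step}
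In the notation \eqref{defs}, let $\widehat x\approx_\gamma x$, and let $y'$ be
the probability vector proportional to $y^{1-\alpha}\widehat x^{\alpha}$. Then
$\mu(y')\le\mu(y)\exp\big(-(h^2-\gamma^2)/p\big)$.
\end{lemma}

\begin{proof}
Let $g=(\widehat x/y)^\alpha$, so that $y'=yg/\langle y,g\rangle$ and
$M(y')=\mu(y)\langle y,g\rangle\,D_g^{-1/2}AD_g^{-1/2}$. By Fact~\ref{fact-lt},
$\Tr(D_g^{-1/2}AD_g^{-1/2})^p\le\Tr(D_g^{-p}A^p)=\langle x,g^{-p}\rangle$.
Write $\widehat x=xe^{\xi}$, where $|\xi_i|\le\gamma$, and put
$w=x^\alpha y^{1-\alpha}$. Since $p\alpha=1-\alpha$, we have
$yg=we^{\alpha\xi}$ and $xg^{-p}=we^{-p\alpha\xi}$. Therefore
\begin{equation}\label{ratio}
\frac{\mu(y')}{\mu(y)}\le
\Big(\sum_iw_ie^{\alpha\xi_i}\Big)\Big(\sum_iw_ie^{-p\alpha\xi_i}\Big)^{1/p}.
\end{equation}
Let $\kappa=\sum_iw_i$ and $\bar\xi=\sum_iw_i\xi_i/\kappa$. The bound
$e^t\le1+t+t^2$ on $[-1,1]$ gives
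$\sum_iw_ie^{r\xi_i}\le\kappa\exp(r\bar\xi+r^2\gamma^2)$ for $|r|\le1$. Apply
this in \eqref{ratio} with $r=\alpha$ and $r=-p\alpha$. The two terms in
$\bar\xi$ cancel, leaving
\[
\ln\frac{\mu(y')}{\mu(y)}\le\Big(1+\frac1p\Big)\ln\kappa+(1+p)\alpha^2\gamma^2
=\frac{\ln\kappa}{p\alpha}+\alpha\gamma^2 .
\]
Finally, $t\mapsto t^{2\alpha}$ is concave, so Jensen's inequality yields
\[
\kappa=\sum_iy_i\big(\sqrt{x_i/y_i}\big)^{2\alpha}
\le\Big(\sum_i\sqrt{x_iy_i}\Big)^{2\alpha}
=(1-h^2/2)^{2\alpha}\le e^{-\alpha h^2}.
\]
Together with $\alpha\le1/p$, this proves the lemma.
\end{proof}

\subsection{Quadratic rounding}\label{sec-round}

The matrix $I-A$ is a positive semidefinite dual slack. The duality gap is
therefore the \emph{square} of a seminorm, and we can bound that seminorm by
the triangle inequality.

\begin{lemma}[Rounding]\label{lem-round}
In the notation \eqref{defs}, let $|\theta-p|\le1$ and
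$Z=\Round(e^{\theta A})$. Then
\[
\mu-\omega\ \le\ \mu-B\bullet Z\ \le\ (h+4\gamma)^2\mu .
\]
\end{lemma}

\begin{proof}
The first inequality holds because $Z$ is admissible. For the second, set
\[
L=I-A,\qquad V=A^{p/2},\qquad U=e^{-\theta L/2},\qquad u=d(U^2),\qquad
W=D_{y/u}^{1/2}\,U .
\]
Since $Z=\Round(U^2)$, we have $WW^\top=D_y^{1/2}ZD_y^{1/2}$. This matrix has
trace one, and its inner product with $A$ is $B\bullet Z/\mu$. Hence
\begin{equation}\label{gap}
1-\frac{B\bullet Z}{\mu}=L\bullet WW^\top=\fro{L^{1/2}W}^2 .
\end{equation}
Rows $i$ and $n+i$ together have Euclidean norm $\sqrt{u_i}$ in $U$ and
$\sqrt{x_i}$ in $V$, and $W$ multiplies these rows of $U$ by $\sqrt{y_i/u_i}$.
Thus $\fro{W-U}=\|\sqrt y-\sqrt u\|_2$ and
$\|\sqrt x-\sqrt u\|_2\le\fro{U-V}$. As $0\preceq L\preceq I$, we obtain
\begin{equation}\label{triangle}
\fro{L^{1/2}W}\le\fro{L^{1/2}U}+\fro{W-U}\le\fro{L^{1/2}U}+\fro{U-V}+h .
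\end{equation}

It remains to bound the two norms on the right by $2\gamma$ each. Let
$s\in[0,1)$ be an eigenvalue of $L$. The corresponding eigenvalues of $U$ and
$V$ are $a=e^{-\theta s/2}$ and $b=(1-s)^{p/2}$. We claim that
\begin{equation}\label{scalar}
\max\{\sqrt s\,a,\ |a-b|\}\le\gamma b+e^{-\ell/4}.
\end{equation}
If $s>\ell/p$, then $a$ and $b$ both lie in $[0,e^{-\ell/4}]$, and the claim
follows. If $s\le\ell/p$, then $p\ge\ell^2/\gamma^2$ gives $s\le\gamma^2/4$ and
$ps^2\le\gamma^2$. Using $|s+\ln(1-s)|\le s^2$ on $[0,\frac12]$, we find
$|\ln(a/b)|\le\frac12(s+ps^2)\le\gamma^2$. So $|a-b|\le\gamma b$ and
$\sqrt s\,a\le\frac\gamma2\cdot2b$, and the claim follows again.

Take $\ell_2$ norms in \eqref{scalar} over the $2n$ eigenvalues. Since
$\fro V^2=\Tr A^p=1$, both $\fro{L^{1/2}U}$ and $\fro{U-V}$ are at most
$\gamma+\sqrt{2n}\,e^{-\ell/4}\le2\gamma$. Now \eqref{gap} and \eqref{triangle}
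complete the proof.
\end{proof}

\appendix
\section{Standard Estimates}\label{app}

\begin{proof}[Proof of Fact~\ref{fact-jl}]
For each $i\in[2n]$, the average $\frac1k\sum_j(F\zeta_j)_i^2$ is distributed
as $(F^2)_{ii}\,\chi_k^2/k$. Chernoff's method bounds the upper tail of
$\chi_k^2/k$ at $r>1$, and its lower tail at $r<1$, by
$\exp(-k(r-1-\ln r)/2)$. For $r=e^{\pm\delta}$ we have
$r-1-\ln r\ge\delta^2/3$, so each tail is at most
$e^{-k\delta^2/6}\le(\eps/n)^{K/6}$. Take a union bound over the $4n$ tails,
and add the entries in pairs.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact-taylor}]
For $0\le t\le p$, the Lagrange remainder and $j!\ge(j/e)^j$ give
\[
0\le1-e^{-t}P(t)\le\frac{t^{6p}}{(6p)!}\le\Big(\frac e6\Big)^{6p}\le\frac1p .
\qedhere
\]
\end{proof}

\end{document}
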